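\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FB}{\mathtt{FB}}
\newcommand{\SB}{\mathtt{SB}}
\newcommand{\GFT}{\mathtt{GFT}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Worst-Case Cost of Budget Balance in Large Double Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fraction of the gains from trade that must be lost in a large market when values and costs are private and no subsidy is available. For fixed smooth distributions, the optimal mechanism with $m$ buyers and $m$ sellers loses $O(1/m^2)$. For arbitrary distributions, the standard guarantee is McAfee's bound of $1/k$ when $k$ trades are efficient. We determine the worst-case loss over all independent distributions, including its leading constant.

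Let $r$ be the expected volume at a competitive price, and let $\sigma$ be the standard deviation of excess demand at that price. We first show that the worst-case loss is $(\kappa+o(1))/(r\sigma)$ as $\sigma\to\infty$, where $\kappa=3/(2\pi^2\sqrt{2\pi})$. For $m$ i.i.d.\ buyers and $m$ i.i.d.\ sellers with a common median, this equals $(3\pi^{-5/2}+o(1))\,m^{-3/2}$. We then show that, when only the volume is prescribed, the worst-case loss is $(c_*+o(1))/r$. The constant $c_*$ is the supremum of an explicit function of four parameters and satisfies $0.04<c_*\le0.16$. The guarantees are attained by dominant-strategy mechanisms with no expected deficit, and the impossibility results hold for all Bayesian mechanisms. The proofs use Lagrangian duality in quantile space to decompose any market into markets with power-law values, which also supply the matching hard instances.
\end{abstract}

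\section{Introduction}

The double auction is the basic model of a market in which both sides hold private information. Buyers and sellers of a single good report their values and costs, and a mechanism decides who trades and at what prices. By the theorem of \citet{MS83}, a mechanism that is incentive compatible, individually rational and unsubsidized cannot in general realize all the gains from trade. The best such mechanism is called \emph{second best}, and the full-information optimum is called \emph{first best}. Competition brings the two together, and the question is how quickly: \emph{what fraction of the first-best gains must a large market lose, in the worst case over the traders' distributions?}

Two classical results bracket the answer. With $m$ i.i.d.\ buyers and $m$ i.i.d.\ sellers whose distributions are fixed and have smooth positive densities, the loss is $O(1/m^2)$ \citep{GS89,RSW94}. This order is unavoidable for uniform distributions \citep{SW02}, but the constant in the upper bound depends on the densities. Without any assumption on the distributions, the trade reduction mechanism of \citet{McA92} loses at most a $1/k$ fraction whenever $k$ trades are efficient.

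More recently, the worst case over markets of \emph{all} sizes was shown to be exactly $1/2$ \citep{LQRW26,BLWZ26}. That value is already approached with one buyer and one seller, so it does not describe the effect of competition. To our knowledge, the distribution-free rate of the second best has remained undetermined between the orders $1/m^2$ and $1/m$.

\paragraph{Summary of our results.}
We determine this rate and its constant. Two statistics govern the answer: the expected volume $r$ at a competitive price, and the standard deviation $\sigma$ of excess demand at that price. When $\sigma$ is large, the worst-case loss is asymptotic to
\[
\frac{\kappa}{r\sigma},\qquad\text{where }\ \kappa=\frac{3}{2\pi^2\sqrt{2\pi}}\approx0.0606 .
\]
In the classical model, where a fixed fraction of $m$ buyers and $m$ sellers trade, the worst-case rate is therefore $m^{-3/2}$. When only $r$ is prescribed, the worst markets have bounded $\sigma$, and the loss is asymptotic to $c_*/r$ for an explicit constant $c_*\le0.16$. Table~\ref{tab} compares these results with the earlier bounds.

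\begin{table}[h]\small\centering
\begin{tabular}{llll}
\toprule
Class of markets & Upper bound & Lower bound & This work (tight)\\
\midrule
$m\times m$ i.i.d., common median & $1/k$ & $\Omega(1/m^2)$ & $(3\pi^{-5/2}+o(1))\,m^{-3/2}$\\
Independent, given $r$ and large $\sigma$ & $1/k$ & -- & $(\kappa+o(1))/(r\sigma)$\\
Independent, volume at least $r$ & $1/k$ & $\Omega(1/r^2)$ & $(c_*+o(1))/r$\\
\bottomrule
\end{tabular}
\caption{Worst-case relative loss of the second best. The earlier upper bound is due to \citet{McA92}, with $k$ the realized number of efficient trades. The earlier lower bounds are due to \citet{SW02}.}\label{tab}
\end{table}

\subsection{Problem Formulation}

A \emph{market} has $m$ buyers, each wanting one unit of a good, and $n$ sellers, each owning one unit. Buyer $i$ has value $v_i$ and seller $j$ has cost $c_j$. These are independent, with known distributions on $[0,1]$. By scaling, this covers all bounded nonnegative types. The market is \emph{i.i.d.} if the buyers share one distribution and the sellers share another.

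A mechanism selects equally many buyers and sellers to trade and specifies payments. Utilities are quasi-linear. We write $\GFT$ for the expected total value of the trading buyers minus the expected total cost of the trading sellers, and $\Pi$ for the expected net payment collected by the mechanism. With values sorted downward and costs upward, the first best is
\[
\FB=\E\sum_{k\le\min\{m,n\}}(v_{(k)}-c_{(k)})^+ ,
\]
and we assume $\FB>0$. The second best $\SB$ is the supremum of $\GFT$ over mechanisms that are Bayesian incentive compatible (BIC), are interim individually rational (IR), and have $\Pi\ge0$. Requiring exact budget balance at every profile gives the same value \citep{BN09}. The \emph{loss} of the market is $1-\SB/\FB$. We call a possibly randomized mechanism \emph{truthful} if it is dominant-strategy incentive compatible and ex post IR.

A \emph{competitive equilibrium} consists of a price $\theta_0\in[0,1]$ and probabilities
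\[
p_i^0\in[\P(v_i>\theta_0),\P(v_i\ge\theta_0)],\qquad s_j^0\in[\P(c_j<\theta_0),\P(c_j\le\theta_0)]
\]
with $\sum_ip_i^0=\sum_js_j^0$. One always exists, by the intermediate value argument. Its \emph{volume} $r$ and \emph{fluctuation} $\sigma$ are given by
\[
r=\sum_ip_i^0,\qquad \sigma^2=\sum_ip_i^0(1-p_i^0)+\sum_js_j^0(1-s_j^0)\le2r .
\]
If there are several equilibria, our guarantees apply to each of them. In an i.i.d.\ market we take $p_i^0=r/m$ and $s_j^0=r/n$, so that $\sigma^2=r(2-r/m-r/n)$.

We study two worst cases. For $0<r\le\min\{m,n\}$, let $L(m,n,r)$ be the supremum of the loss over i.i.d.\ markets with $m$ buyers, $n$ sellers and an equilibrium of volume $r$. Let $L(r)$ be the supremum of the loss over all markets that have an equilibrium of volume at least $r$.

\subsection{Overview of Our Contributions}

\paragraph{A decomposition into power markets.}
We attach a multiplier $\lambda$ to the budget constraint and maximize $(1-\lambda)\GFT+\lambda\Pi$ in quantile space. The resulting value is an integral over price levels, which we call \emph{layers}. Each layer corresponds to a market with power-law values, and the first best of the original market is at most the average first best of these power markets. Conversely, in a power market no mechanism can beat the bound given by its single layer. The search for a worst-case distribution thus becomes a finite-dimensional problem. The details are in Section~\ref{sec:red}.

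\paragraph{Tight rate for large fluctuations.}
We derive an exact formula for the gap of a layer. Its main terms involve only the event that demand and supply tie. When $\sigma$ is large and $\lambda=w/r$, the gap is to first order at most
\[
\Big(w-\frac{\pi^2}{6}w^2\Big)\,\P(\text{tie}).
\]
The linear term reflects the deficit of efficient trade, and the quadratic term reflects what the optimal distortion recovers. Maximizing over $w$ gives $3/(2\pi^2)$, and the local limit theorem gives the factor $1/(\sigma\sqrt{2\pi})$. Section~\ref{sec:gauss} carries this out for traders who need not be identically distributed.

\paragraph{Tight rate in terms of volume.}
When $\sigma$ is bounded, almost all of the volume comes from traders who are nearly certain to trade. The number of them who drop out is asymptotically Poisson on each side. This limit gives the constant $c_*$ in Section~\ref{sec:pois}.

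\subsection{Related Work}

\textbf{Convergence to efficiency.} \citet{GS89} showed that the loss of the optimal mechanism decreases almost quadratically for fixed smooth distributions. \citet{RSW94} obtained the rate $O(1/m^2)$ for equilibria of the $k$-double auction, and \citet{SW02} showed that no mechanism is faster. There is no conflict with our results, because our hard distributions vary with the size of the market. Distribution-free convergence is known for trade reduction \citep{McA92}, for its combination with offering mechanisms \citep{BCGZ18}, and for fixed prices \citep{CGKLT17}. \citet{LHB26} use a price-by-price decomposition to study the deficit of fully efficient trade in thick markets.

\textbf{First best versus second best.} \citet{DMSW22} gave the first constant-factor guarantee in bilateral trade, and \citet{LQRW26} proved that the exact factor is $1/2$. This was extended to matching markets \citep{BLWZ26,LQW26} and to multidimensional markets \citep{BCWWX26}. None of these factors improves with the volume of trade.

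\textbf{Duality in quantile space.} The Lagrangian approach goes back to \citet{MS83}, ironing to \citet{Mye81}, and revenue curves to \citet{BR89}; see \citet{BCWZ17} for two-sided markets. Section~\ref{sec:red} shares several ideas with the recent work above. \citet{LQRW26} use ironing as a worst-case reduction. \citet{BLWZ26} rescale buyer and seller ranks by oppositely coupled random factors, and they use bilateral instances whose generalized virtual value is constant below the top value. Our power markets are many-trader versions of such instances. \citet{BCWWX26} also compare coupled and independent rescalings, as we do in Appendix~\ref{app:pois}. What we add is a decomposition that keeps all traders together in each layer, so that competition is preserved, and the sharp analysis of those layers.

\section{Preliminaries}\label{sec:prelim}

We describe each trader by an independent uniform quantile $q\in(0,1]$. The value $v_i(q)$ is nonincreasing, the cost $c_j(q)$ is nondecreasing, and both are left-continuous. A mechanism may use quantiles by drawing one uniformly among those consistent with each report. In an equilibrium, $v_i(q)\ge\theta_0$ for $q\le p_i^0$ and $v_i(q)\le\theta_0$ for $q>p_i^0$. A seller with cost $c$ facing price $\theta$ behaves like a buyer with value $1-c$ facing price $1-\theta$. We refer to this symmetry as \emph{reflection}.

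For $\lambda\in(0,1)$, write $W_\lambda=(1-\lambda)\GFT+\lambda\Pi$. The proofs of the three lemmas in this section are in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lm:dual}
Let $\varepsilon\ge0$. Suppose that for every $\lambda\in(0,1)$ some truthful mechanism has $W_\lambda\ge(1-\lambda)(1-\varepsilon)\FB$. Then the supremum of $\GFT$ over truthful mechanisms with $\Pi\ge0$ is at least $(1-\varepsilon)\FB$. In particular, the loss is at most $\varepsilon$.
\end{lemma}

For any real values and costs, counting the pairs that straddle each price gives
\begin{equation}\label{eq:layer}
\sum_k(v_{(k)}-c_{(k)})^+=\int_{\mathbb R}\min\big\{\#\{i:v_i>\theta\},\ \#\{j:c_j<\theta\}\big\}\dd\theta .
\end{equation}
This motivates the following notation. For $p\in[0,1]^m$ and $s\in[0,1]^n$, let buyer $i$ be \emph{present} with probability $p_i$ and seller $j$ with probability $s_j$, all independently. Let $B$ and $S$ count the buyers and sellers present, and let $B_{-i}$ and $S_{-j}$ omit one trader. With $|p|=\sum_ip_i$, define
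\[
M(p,s)=\E\min\{B,S\},\qquad \mu=|p|-|s|,\qquad V=\operatorname{Var}(B-S),\qquad h=V+|\mu| .
\]
The function $M$ is nondecreasing, is $1$-Lipschitz in the $\ell_1$ norm, and is at most $\min\{|p|,|s|\}$.

\begin{lemma}\label{lm:count}
(i) If $t=\max\{|p|,|s|\}\ge18$, then $M(p,s)\ge(1-\sqrt{2/t})\min\{|p|,|s|\}$.

(ii) As $h\to\infty$, uniformly in $m,n,p,s$, we have $\P(B=S)=\big(e^{-\mu^2/(2h)}+o(1)\big)/\sqrt{2\pi h}$.
\end{lemma}

Finally, let $\Gamma=\sum_i\E(v_i-\theta_0)^++\sum_j\E(\theta_0-c_j)^+$ be the traders' surplus at the equilibrium price.

\begin{lemma}\label{lm:surplus}
If $r\ge18$, then $\Gamma\le2\FB$.
\end{lemma}

\section{A Reduction to Power Markets}\label{sec:red}

Fix $\lambda\in(0,1)$. For $z\in[0,1]$, let $\omega_z(q)=\min\{1,(z/q)^{1/\lambda}\}$. For $z>0$ we have $\omega_z+\lambda q\,\omega_z'=\one\{q<z\}$ almost everywhere, and integrating gives
\begin{equation}\label{eq:omega}
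(1-\lambda)\int_0^q\omega_z+\lambda q\,\omega_z(q)=\min\{q,z\}.
\end{equation}
This identity also holds for $z=0$.

The \emph{power market} $\mathcal P_\lambda(p,s)$ has $v_i=\omega_{p_i}$ and $c_j=1-\omega_{s_j}$. Write $p[x]$ for the vector with entries $\min\{1,p_ie^x\}$. For $u\in(0,1)$, the probabilities $\P(v_i>u)$ form the vector $p[-\lambda\ln u]$, and the probabilities $\P(c_j<u)$ form the vector $s[-\lambda\ln(1-u)]$. By \eqref{eq:layer}, the first best of the power market is
\[
\Phi_\lambda(p,s)=\E\,M(p[X],s[Y]),\qquad X=-\lambda\ln U,\quad Y=-\lambda\ln(1-U),
\]
where $U$ is uniform on $(0,1)$. Both $X$ and $Y$ are exponential with mean $\lambda$. We define the \emph{gap}
\[
\Delta_\lambda(p,s)=(1-\lambda)\Phi_\lambda(p,s)-M(p,s).
\]
The next two propositions show that the gap controls the loss from both sides.

\begin{proposition}\label{prop:decomp}
For every market and every $\lambda\in(0,1)$, there are a truthful mechanism and monotone families $p(\theta)\in[0,1]^m$ and $s(\theta)\in[0,1]^n$, for $\theta\in[0,1]$, with the following properties.
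\begin{enumerate}
\item[(a)] The mechanism has $W_\lambda=\int_0^1M(p(\theta),s(\theta))\dd\theta$.
\item[(b)] $\FB\le\int_0^1\Phi_\lambda(p(\theta),s(\theta))\dd\theta$.
\item[(c)] For any equilibrium, $p(\theta)\le p^0$ when $\theta>\theta_0$, and $s(\theta)\le s^0$ when $\theta<\theta_0$. Moreover, $\int_0^1d(\theta)\dd\theta\le\lambda\Gamma$, where the \emph{shortfall} $d(\theta)$ equals $\sum_i(p_i^0-p_i(\theta))^+$ for $\theta<\theta_0$ and $\sum_j(s_j^0-s_j(\theta))^+$ for $\theta>\theta_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:hard}
If all entries of $p$ and $s$ are positive, the loss of $\mathcal P_\lambda(p,s)$ is at least $\Delta_\lambda(p,s)/\min\{|p|,|s|\}$.
\end{proposition}

We prove these in Sections~\ref{sub:decomp} and~\ref{sub:hard}. Section~\ref{sub:formula} gives a formula for the gap, and Section~\ref{sub:assemble} turns bounds on gaps into bounds on the loss.

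\subsection{Lagrangian Mechanism and Its Layers}\label{sub:decomp}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Fix a buyer and drop her index. Let
\[
I(q)=\int_0^qv,\qquad R(q)=(1-\lambda)I(q)+\lambda qv(q),\qquad R(0)=0 .
\]
If she is served exactly when her quantile is below $q$, at price $v(q)$, then she contributes $R(q)$ to $W_\lambda$. Let $\bar R$ be the concave envelope of $R$, and let $\phi$ be its right derivative. Since $I$ is concave and $R\le I$, we have $R\le\bar R\le I$ and $\phi\le1$.

The function $R$ is upper semicontinuous. Hence $\bar R$ is continuous, and $\bar R(t)=R(t)$ whenever $t\in\{0,1\}$ or $\phi$ is not constant near $t$. We call such a $t$ a \emph{contact point}. Let $p(\theta)$ be the length of $\{q:\phi(q)>\theta\}$.

For a seller, apply the same construction to $1-c$, and let $\psi\ge0$ be one minus the resulting derivative. Let $s(\theta)$ be the length of $\{q:\psi(q)<\theta\}$.

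\emph{Part (a).} Sort the buyers by decreasing $\phi_i(q_i)$ and the sellers by increasing $\psi_j(q_j)$, breaking ties by index. The $k$-th pair trades if $\phi_{(k)}>\psi_{(k)}$. Given the other quantiles, a buyer trades on a set of the form $\{\phi>y\}$ or $\{\phi\ge y\}$. This set is an initial interval whose endpoint $t$ is a contact point, and we charge her $v(t)$ when she trades. Sellers are treated symmetrically. These are threshold payments, so the mechanism is truthful \citep{Mye81}.

The buyer contributes $R(t)=\int_0^t\phi$ to $W_\lambda$, and a seller with threshold $t$ contributes $-\int_0^t\psi$. Thus $W_\lambda=\E\sum_k(\phi_{(k)}-\psi_{(k)})^+$. Now (a) follows from \eqref{eq:layer}. Only $\theta\in[0,1]$ contributes, because $\phi_i\le1$ and $\psi_j\ge0$.

\emph{Part (b).} For a buyer, define $\tilde v(q)=\int_0^1\omega_{p(\theta)}(q)\dd\theta$ and $\tilde I(q)=\int_0^q\tilde v$. By \eqref{eq:omega},
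\[
(1-\lambda)\tilde I(q)+\lambda q\tilde v(q)=\int_0^1\min\{q,p(\theta)\}\dd\theta=\int_0^q\phi^+\ge\bar R(q)\ge R(q).
\]
So $Z=\tilde I-I$ satisfies $(1-\lambda)Z+\lambda qZ'\ge0$ almost everywhere. Therefore $q^{(1-\lambda)/\lambda}Z(q)$ is nondecreasing. It vanishes at $0$, so $\tilde I\ge I$. It follows that $\int v\chi\le\int\tilde v\chi$ for every nonincreasing $\chi\ge0$. By reflection, $\tilde c=\int_0^1(1-\omega_{s(\theta)})\dd\theta$ satisfies $\int c\chi\ge\int\tilde c\chi$.

Take the efficient allocation of the original market, with ties broken by index, and view it as a function of the quantiles. Each trader's probability of trading is nonincreasing in her own quantile. Hence $\FB$ is at most the expected gain of this same allocation under $(\tilde v,\tilde c)$. By linearity, that gain is the integral over $\theta$ of the allocation's gain in $\mathcal P_\lambda(p(\theta),s(\theta))$. The integrand is at most $\Phi_\lambda(p(\theta),s(\theta))$.

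\emph{Part (c).} For a buyer, let $\gamma=\E(v-\theta_0)^+=\int_0^{p^0}(v-\theta_0)$. We have
\[
R(q)-\theta_0q=(1-\lambda)\int_0^q(v-\theta_0)+\lambda q\,(v(q)-\theta_0).
\]
This is at least $(1-\lambda)\gamma$ at $q=p^0$, and at most $(1-\lambda)\gamma$ for $q>p^0$. So for $\theta>\theta_0$, no $q>p^0$ maximizes $R(q)-\theta q$. But $p(\theta)$ is a contact point that maximizes $\bar R(q)-\theta q$, so it also maximizes $R(q)-\theta q$. Thus $p(\theta)\le p^0$.

Next, with $t=\min\{p^0,p(\theta_0)\}$,
\[
\int_0^{\theta_0}(p^0-p(\theta))^+\dd\theta\le\int_0^{p^0}(\theta_0-\phi)^+=\big[\bar R(t)-\theta_0t\big]-\big[\bar R(p^0)-\theta_0p^0\big].
\]
The first bracket is at most $I(t)-\theta_0t\le\gamma$, and the second is at least $(1-\lambda)\gamma$. The difference is therefore at most $\lambda\gamma$. Reflection gives the statements for sellers, and summing over all traders gives (c).
\end{proof}

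\subsection{A Matching Hard Instance}\label{sub:hard}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Take any BIC and interim IR mechanism, and let $\chi_i(q)$ be buyer $i$'s interim probability of trading. The function $v_i$ is Lipschitz. By the envelope formula and IR, her expected payment is at most $\int(v_i+qv_i')\chi_i$ \citep{Mye81}. Her contribution to $W_\lambda$ is thus at most
\[
\int(v_i+\lambda qv_i')\chi_i=\int\one\{q<p_i\}\chi_i .
\]
Likewise, seller $j$ contributes at most $-\int\one\{q>s_j\}\chi_j$.

Call a buyer present if $q_i<p_i$, and a seller present if $q_j\le s_j$. Then $W_\lambda$ is at most the expected number of present buyers who trade, minus the expected number of absent sellers who trade. In an outcome with $k$ trades, this difference is at most
\[
\min\{B,k\}-(k-S)^+\le\min\{B,S\}.
\]
Hence $W_\lambda\le M(p,s)$. If $\Pi\ge0$, this gives $(1-\lambda)\GFT\le M(p,s)$, so the loss is at least $\Delta_\lambda/((1-\lambda)\Phi_\lambda)$. Finally, $\E e^X=\E e^Y=1/(1-\lambda)$ gives $(1-\lambda)\Phi_\lambda\le\min\{|p|,|s|\}$. This proves the claim when $\Delta_\lambda\ge0$, and the claim is trivial otherwise.
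\end{proof}

\subsection{A Formula for the Gap}\label{sub:formula}

Let $g(x,y)=M(p[x],s[y])$, and let $B^x$ and $S^y$ be the corresponding counts. Buyer $i$ is \emph{saturated} at $x$ if $p_ie^x\ge1$, and similarly for sellers. Let $z_B(x)$ and $z_S(y)$ count the saturated buyers and sellers. Define
\[
K(\xi,\eta)=\min\{e^{-\xi},e^{-\eta}\}-(e^{-\xi}+e^{-\eta}-1)^+\qquad(\xi,\eta\ge0).
\]
Then $0\le K\le e^{-\max\{\xi,\eta\}}$, and
\begin{equation}\label{eq:K}
\iint K=\int_0^1(\ln u)^2\dd u-\int_0^1\ln u\,\ln(1-u)\dd u=2-\Big(2-\frac{\pi^2}6\Big)=\frac{\pi^2}6 .
\end{equation}

\begin{lemma}\label{lm:formula}
We have
\begin{equation}\label{eq:formula}
\Delta_\lambda(p,s)=\lambda\int_0^\infty e^{-\xi}A(\lambda\xi)\dd\xi-(1-\lambda)\lambda^2\iint K(\xi,\eta)\,g_{xy}(\lambda\xi,\lambda\eta)\dd\xi\dd\eta ,
\end{equation}
where
\begin{align}
A(x)&=\E\big[B^x\one\{B^x=S^x\}\big]-z_B(x)\,\P(B^x\le S^x)-z_S(x)\,\P(S^x\le B^x),\label{eq:A}\\
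g_{xy}(x,y)&=\sum_{i,j\ \mathrm{unsaturated}}p_i[x]\,s_j[y]\,\P(B^x_{-i}=S^y_{-j})\ \ge0.\label{eq:gxy}
\end{align}
\end{lemma}

\begin{proof}
The function $M$ is multilinear, with $\partial M/\partial p_i=\P(B_{-i}<S)$ and $\partial^2M/\partial p_i\partial s_j=\P(B_{-i}=S_{-j})$. The chain rule gives \eqref{eq:gxy} and, almost everywhere,
\[
g_x=\E\big[(B^x-z_B(x))\one\{B^x\le S^y\}\big],\qquad g_y=\E\big[(S^y-z_S(y))\one\{S^y\le B^x\}\big].
\]
Since $B\one\{B\le S\}+S\one\{S\le B\}-\min\{B,S\}=B\one\{B=S\}$, we get $(g_x+g_y-g)(x,x)=A(x)$.

For a bounded Lipschitz function $f$, integration by parts gives $\E f(X)-f(0)=\lambda\,\E f'(X)$. Taking $f(x)=g(x,x)$ yields
\[
(1-\lambda)\,\E g(X,X)-g(0,0)=\lambda\,\E A(X).
\]
Next, $g(x,y)=g(x,0)+g(0,y)-g(0,0)+\int_0^x\!\int_0^yg_{xy}$, and $X$ and $Y$ have the same law. Therefore
\[
\E g(X,X)-\E g(X,Y)=\iint g_{xy}(x,y)\big[\P(X>x,X>y)-\P(X>x,Y>y)\big]\dd x\dd y .
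\]
The bracket equals $K(x/\lambda,y/\lambda)$. Subtracting $1-\lambda$ times this identity from the previous one gives \eqref{eq:formula}.
\end{proof}

Dropping the nonpositive terms in \eqref{eq:formula} gives the bounds
\begin{equation}\label{eq:crude}
\Delta_\lambda(p,s)\le\lambda\,\E\big[B^X\one\{B^X=S^X\}\big]\le\frac{\lambda}{1-\lambda}\min\{|p|,|s|\}.
\end{equation}

\subsection{From Layers to Markets}\label{sub:assemble}

The next lemma shows that only small multipliers and layers with small shortfall matter.

\begin{lemma}\label{lm:assemble}
Consider a market with an equilibrium of volume $r\ge18$, and let $D>0$ and $\delta\ge0$. Suppose that $\Delta_\lambda(p(\theta),s(\theta))\le\delta M(p(\theta),s(\theta))$ for all $\lambda\in(0,3/r]$ and all $\theta\ne\theta_0$ with $d(\theta)\le D$. Then the hypothesis of Lemma~\ref{lm:dual} holds with
\[
\varepsilon=\frac{\delta+36/(rD)}{1-3/r}+4e^{-(r-1)/8}.
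\]
\end{lemma}

\begin{proof}
First let $\lambda\le3/r$, and use the mechanism of Proposition~\ref{prop:decomp}. By parts (a) and (b),
\[
(1-\lambda)\FB-W_\lambda\le\int_0^1\Delta_\lambda(p(\theta),s(\theta))\dd\theta .
\]
Individual rationality gives $\Pi\le\GFT$, so $\int M=W_\lambda\le\FB$. The layers with $d(\theta)\le D$ thus contribute at most $\delta\FB$. By part (c) and Lemma~\ref{lm:surplus}, the other layers have total length at most $\lambda\Gamma/D\le6\FB/(rD)$. Each of them has $\min\{|p|,|s|\}\le r$, so its gap is at most $6$ by \eqref{eq:crude}. This settles the case $\lambda\le3/r$.

Now let $\lambda>3/r$, and use trade reduction \citep{McA92}. Let $k$ be the number of sorted pairs whose value is at least their cost. The first $k-1$ pairs trade, with buyers paying $v_{(k)}$ and sellers receiving $c_{(k)}$. This mechanism is truthful. Put $G=v_{(k)}-c_{(k)}$, with $G=0$ if $k=0$. Then $\GFT=\FB-\E G$ and $\Pi=\E[(k-1)G]$. Since $\lambda/(1-\lambda)>3/r$,
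\[
\frac{W_\lambda}{1-\lambda}\ge\FB-\E\big[G\,\one\{k\le r/3+1\}\big].
\]

We have $G\le\sum_i(v_i-\theta_0)^++\sum_j(\theta_0-c_j)^+$. Also $k\ge\min\{B,S\}$, where $B$ counts the buyers with $q_i\le p_i^0$ and $S$ counts the sellers with $q_j\le s_j^0$. After deleting any one trader, both counts have mean at least $r-1$ and are independent of that trader's type. Since $r/3+1\le(r-1)/2$, the Chernoff bound shows that each count is at most $r/3+1$ with probability at most $e^{-(r-1)/8}$. The last expectation is therefore at most $2e^{-(r-1)/8}\Gamma\le4e^{-(r-1)/8}\FB$.
\end{proof}

\section{Optimal Rate for Large Fluctuations}\label{sec:gauss}

We now determine the worst-case loss when $\sigma$ is large. Recall that $\kappa=3/(2\pi^2\sqrt{2\pi})$.

\begin{theorem}\label{thm:gauss}
(a) For every $\epsilon>0$ there is $\sigma_0$ with the following property. Every market that has an equilibrium with volume $r$ and fluctuation $\sigma\ge\sigma_0$ has loss at most $(\kappa+\epsilon)/(r\sigma)$. This guarantee is achieved by a truthful mechanism with $\Pi\ge0$.

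(b) Along any sequence of triples $(m,n,r)$ with $\sigma^2=r(2-r/m-r/n)\to\infty$,
\[
L(m,n,r)=\frac{\kappa+o(1)}{r\sigma}.
\]
\end{theorem}

Substituting $n=m$ and $r=\rho m$ gives the rate in the classical model. The case $\rho=1/2$ consists exactly of the markets whose two distributions have a common median.

\begin{corollary}
For fixed $\rho\in(0,1)$, as $m\to\infty$,
\[
L(m,m,\rho m)=\frac{3+o(1)}{4\pi^{5/2}\rho^{3/2}(1-\rho)^{1/2}}\;m^{-3/2}.
\]
In particular, $L(m,m,m/2)=(3\pi^{-5/2}+o(1))\,m^{-3/2}$.
\end{corollary}

To prove the theorem, we estimate the gap along an arbitrary sequence of quadruples $(r,\lambda,p,s)$ satisfying
\begin{equation}\label{eq:thick}
r\to\infty,\qquad w:=\lambda r\in(0,3],\qquad \min\{|p|,|s|\}\le r,\qquad \max\{|p|,|s|\}\ge(1-o(1))r .
\end{equation}
Asymptotic notation refers to this sequence. A layer is \emph{balanced} if $|\mu|<r^{5/6}$ and \emph{unbalanced} otherwise. In the balanced case, $|p|$, $|s|$ and $M$ all equal $(1+o(1))r$, by Lemma~\ref{lm:count}(i). We treat the two cases in Sections~\ref{sub:unbal} and~\ref{sub:bal}, and prove the theorem in Section~\ref{sub:pf1}.

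\subsection{Unbalanced Layers}\label{sub:unbal}

\begin{lemma}\label{lm:unbal}
For unbalanced layers satisfying \eqref{eq:thick}, $\Delta_\lambda\le O(r^{-5/3})\,M$.
\end{lemma}

\begin{proof}
The gap is symmetric in $p$ and $s$, so assume $\mu>0$. Then $|s|\le r$. Conditioning on each seller's presence, and using that $B^x$ stochastically dominates $B^0$, we obtain
\[
\E\big[S^x\one\{B^x=S^x\}\big]\le|s|\,e^x\,\P(B^0\le S^x+1).
\]
For $x\le\lambda\sqrt r$ and large $r$, we have $\E S^x\le|s|(1+2x)\le|s|+6\sqrt r$. Chebyshev's inequality then bounds the last probability by
\[
\frac{|p|+|s|+6\sqrt r}{(\mu-6\sqrt r-1)^2}=O\Big(\frac{r+\mu}{\mu^2}\Big)=O(r^{-2/3}).
\]
For larger $x$, we use $\E[e^X\one\{X>\lambda\sqrt r\}]=O(e^{-\sqrt r/2})$. Now \eqref{eq:crude} gives $\Delta_\lambda\le\lambda|s|\,O(r^{-2/3})$. Finally, $|s|\le2M$ by Lemma~\ref{lm:count}(i).
\end{proof}

\subsection{Balanced Layers}\label{sub:bal}

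Saturated traders weaken the negative quadratic term in \eqref{eq:formula}. The main point of the next proof is that they reduce the linear term by at least as much.

\begin{lemma}\label{lm:bal}
Consider balanced layers satisfying \eqref{eq:thick} with $h\to\infty$, and let $\tau=e^{-\mu^2/(2h)}/\sqrt{2\pi h}$. Then $\Delta_\lambda\le(\kappa+o(1))/\sqrt h$. If in addition no trader is saturated at $\lambda h^{1/4}$, then
\[
\Delta_\lambda=\Big(w-\frac{\pi^2}{6}w^2\Big)\tau+o(h^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $\Xi=h^{1/4}$, and fix an integer $T\ge1$. Since $h=O(r)$, we have $\lambda\Xi\to0$. For $x,y\in[0,\lambda\Xi]$, the pair $(p[x],s[y])$ is within $\ell_1$ distance $O(\Xi)=o(\sqrt h)$ of $(p,s)$. So its values of $\mu$ and $h$ differ from the original ones by $o(\sqrt h)$. This remains true if we alter two coordinates, or add up to $3T$ traders who are always present. By Lemma~\ref{lm:count}(ii), the probability of a tie is $\tau+o(h^{-1/2})$ in all these cases, uniformly.

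Consequently, for $x,y\in[0,\lambda\Xi]$,
\begin{align*}
\E\big[B^x\one\{B^x=S^x\}\big]&=\sum_ip_i[x]\,\P(B^x_{-i}+1=S^x)=r\tau+o(rh^{-1/2}),\\
\P(B^x\le S^x)&\ge\sum_{k=0}^{3T-1}\P(B^x+k=S^x)=3T\tau+o(h^{-1/2}).
\end{align*}
The second bound also holds for $\P(S^x\le B^x)$. In this range $|p[x]|$ and $|s[y]|$ equal $(1+o(1))r$, so $z_B$ and $z_S$ are $O(r)$. From \eqref{eq:A} and \eqref{eq:gxy} we get
\begin{align}
A(x)&\le\big(r-3Tz_B(x)-3Tz_S(x)\big)\tau+o(rh^{-1/2}),\label{eq:Aest}\\
g_{xy}(x,y)&\ge\big(r^2-rz_B(x)-rz_S(y)\big)\tau+o(r^2h^{-1/2}).\label{eq:gest}
\end{align}
Both hold with equality when no trader is saturated.

For all $x,y\ge0$, we have $|A(x)|=O(re^x)$ and $g_{xy}(x,y)=O(r^2e^{x+y})$. Also $K\le e^{-(\xi+\eta)/2}$. Hence the parts of the two terms in \eqref{eq:formula} with $\xi>\Xi$ or $\eta>\Xi$ are $O(e^{-\Xi/3})=o(h^{-1/2})$. Together with \eqref{eq:K}, this proves the second statement of the lemma.

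For the first statement, define
\[
Q=\lambda\tau\int_0^Te^{-\xi}\big(z_B(\lambda\xi)+z_S(\lambda\xi)\big)\dd\xi\ge0,\qquad k_T=\iint_{[0,T]^2}K .
\]
By \eqref{eq:Aest}, the first term of \eqref{eq:formula} is at most $w\tau-3TQ+o(h^{-1/2})$. The second term has a nonnegative integrand, so we may restrict it to $[0,T]^2$. We have $\int_0^TK(\xi,\eta)\dd\eta\le Te^{-\xi}$, and symmetrically in $\eta$. So \eqref{eq:gest} shows that the amount subtracted is at least $k_Tw^2\tau-wTQ+o(h^{-1/2})$. Since $w\le3$,
\[
\Delta_\lambda\le(w-k_Tw^2)\tau+o(h^{-1/2})\le\frac{1+o(1)}{4k_T\sqrt{2\pi h}} .
\]
This holds for every fixed $T$, and $k_T\to\pi^2/6$ as $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sub:pf1}

\begin{proof}[Proof of part (a)]
It suffices to consider a sequence of markets with $\sigma\to\infty$. Then $r\ge\sigma^2/2\to\infty$. Let $D=\sigma^{3/2}=o(r)$. In each market, choose any $\lambda\le3/r$ and any layer $(p,s)=(p(\theta),s(\theta))$ with $\theta\neq\theta_0$ and $d=d(\theta)\le D$. By reflection, assume $\theta<\theta_0$.

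Proposition~\ref{prop:decomp}(c) gives $s\le s^0$. Thus $|s|\le r$ and $|p|\ge r-d$, so \eqref{eq:thick} holds. Moreover,
\[
\|p-p^0\|_1+\|s-s^0\|_1=(|p|-r+2d)+(r-|s|)=\mu+2d .
\]
The map $z\mapsto z(1-z)$ is $1$-Lipschitz on $[0,1]$. Therefore $V\ge\sigma^2-\mu-2d$, and $h\ge\sigma^2-2D=(1-o(1))\sigma^2$.

Along the balanced layers, Lemma~\ref{lm:bal} and $M=(1+o(1))r$ give $\Delta_\lambda\le(\kappa+o(1))M/(r\sigma)$. Along the unbalanced layers, Lemma~\ref{lm:unbal} gives the same bound, because $r\sigma=O(r^{3/2})$. The choices of $\lambda$ and $\theta$ were arbitrary, so the bound is uniform in them.

Now apply Lemma~\ref{lm:assemble} with $\delta=(\kappa+o(1))/(r\sigma)$. The terms $36/(rD)$ and $4e^{-(r-1)/8}$ are both $o(1/(r\sigma))$. Lemma~\ref{lm:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of part (b)]
The upper bound follows from part (a). For the lower bound, assume by reflection that $m\le n$. Consider the i.i.d.\ power market with
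\[
w=\frac3{\pi^2},\qquad\lambda=\frac wr,\qquad\theta_0=e^{-\sigma^{3/4}},\qquad p_i=\frac rm\,\theta_0^\lambda,\qquad s_j=\frac rn\,(1-\theta_0)^\lambda .
\]
Here $\P(v_i>\theta_0)=r/m$ and $\P(c_j<\theta_0)=r/n$, so $\theta_0$ supports an equilibrium of volume $r$. The pair $(p,s)$ lies below $(p^0,s^0)$ and is within $\ell_1$ distance $O(\sigma^{3/4})$ of it. Hence \eqref{eq:thick} holds, the layer is balanced, $\mu=o(\sigma)$ and $h=(1+o(1))\sigma^2$.

A buyer is saturated at $\lambda\xi$ only if $\xi\ge\sigma^{3/4}$. A seller is saturated there only if
\[
\lambda\xi\ge\ln(n/r)\ge1-r/n\ge\sigma^2/(2r),
\]
which requires $\xi\ge\sigma^2/(2w)$. So for large $\sigma$, no trader is saturated at $\lambda h^{1/4}$. Lemma~\ref{lm:bal} gives
\[
\Delta_\lambda=\frac{3/(2\pi^2)+o(1)}{\sqrt{2\pi}\,\sigma}=\frac{\kappa+o(1)}{\sigma}.
\]
Since $|p|\le r$, Proposition~\ref{prop:hard} shows that the loss is at least $(\kappa+o(1))/(r\sigma)$.
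\end{proof}

\section{Optimal Rate in Terms of Volume}\label{sec:pois}

We now remove the assumption on $\sigma$. Let $N_a$ and $N_b'$ be independent Poisson variables with means $a,b\ge0$. For $\ell\in\mathbb Z$ and $w>0$, define
\begin{align*}
f_\ell(a,b)&=\E\max\{N_a+\ell,\ N_b'\},\\
\Psi(a,b,\ell,w)&=f_\ell(a,b)-\int_0^1f_\ell\big((a+w\ln u)^+,\ (b+w\ln(1-u))^+\big)\dd u-w .
\end{align*}
Let $c_*$ be the supremum of $\Psi$ over these four parameters.

\begin{theorem}\label{thm:pois}
We have $\lim_{r\to\infty}rL(r)=c_*$. The upper bound is achieved by truthful mechanisms with $\Pi\ge0$, and the lower bound holds already for i.i.d.\ markets.
\end{theorem}

The following estimate is proved in Appendix~\ref{app:pois}.

\begin{proposition}\label{prop:cstar}
We have $0.04<c_*\le0.16$.
\end{proposition}

Given Section~\ref{sec:gauss}, only balanced layers with bounded $h$ remain. We treat them in Section~\ref{sub:pois} and prove the theorem in Section~\ref{sub:pf2}.

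\subsection{A Poisson Limit}\label{sub:pois}

We use two elementary facts. First, $f_\ell$ is nondecreasing and $1$-Lipschitz in each argument. Second, a Bernoulli variable and a Poisson variable with the same mean $z$ can be coupled at expected distance $2(e^{-z}-1+z)\le z^2$.

\begin{lemma}\label{lm:pois}
For balanced layers satisfying \eqref{eq:thick} with $h=O(1)$, we have $\Delta_\lambda\le c_*+o(1)$.
\end{lemma}

\begin{proof}
Call a trader \emph{sure} if her probability in $(p,s)$ is at least $1-r^{-1/2}$. The probabilities of the other traders sum to at most $V\sqrt r=O(\sqrt r)$. Passing from $(p,s)$ to $(p[X],s[Y])$ changes these probabilities by $O(\lambda\sqrt r)=o(1)$ in expected $\ell_1$ distance. We may therefore hold them fixed, at a cost of $o(1)$ in $\Phi_\lambda$.

Let $m_1$ and $n_1$ be the numbers of sure buyers and sure sellers. Both are at most $(1+o(1))r$. Let $B'$ and $S'$ count the other buyers and sellers who are present, and let $N$ and $N'$ count the sure buyers and sellers who are absent. Then
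\begin{equation}\label{eq:absent}
\min\{B,S\}=n_1+S'-\max\{N+\ell,N'\},\qquad\text{where }\ell=n_1+S'-m_1-B' .
\end{equation}
The random integer $\ell$ is independent of $(N,N')$.

Let $a(x)$ and $b(y)$ be the means of $N$ and $N'$ under $(p[x],s[y])$, and put $a=a(0)$ and $b=b(0)$. Then $a+b\le V/(1-r^{-1/2})=O(1)$. Each sure trader is absent with probability at most $r^{-1/2}$. So we can replace $N$ and $N'$ by Poisson variables at a cost of $O(r^{-1/2})$, uniformly in $x$ and $y$. This gives
\[
\Phi_\lambda-M=\E\big[f_\ell(a,b)-f_\ell(a(X),b(Y))\big]+o(1).
\]

Now $a(x)\ge(a-m_1(e^x-1))^+$, and
\[
\E\big(m_1(e^X-1)-rX\big)^+\le(m_1-r)^+\lambda+\frac{m_1\lambda^2}{1-\lambda}=o(1).
\]
The same holds for sellers. Hence replacing $a(X)$ and $b(Y)$ by $(a-rX)^+$ and $(b-rY)^+$ decreases the right-hand side by at most $o(1)$. Here $rX=-w\ln U$ and $rY=-w\ln(1-U)$. Finally, $\lambda\Phi_\lambda\ge\lambda M=w+o(1)$. Therefore
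\[
\Delta_\lambda=\Phi_\lambda-M-\lambda\Phi_\lambda\le\E\,\Psi(a,b,\ell,w)+o(1)\le c_*+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pois}}\label{sub:pf2}

\begin{proof}
For the upper bound, take a sequence of markets with equilibria of volume $r\to\infty$, and let $D=\sqrt r$. As in Section~\ref{sub:pf1}, any choice of $\lambda\le3/r$ and of layers with $d(\theta)\le D$ satisfies \eqref{eq:thick}. Every subsequence has a further subsequence of one of three kinds: unbalanced, balanced with $h\to\infty$, or balanced with $h$ bounded. Since $c_*>0$, Lemmas~\ref{lm:unbal}, \ref{lm:bal} and~\ref{lm:pois} give $\Delta_\lambda\le(c_*+o(1))M/r$ in all three cases. By Lemmas~\ref{lm:assemble} and~\ref{lm:dual}, the loss is at most $(c_*+o(1))/r$. This bound only improves for larger volumes, so $\limsup rL(r)\le c_*$.

For the lower bound, fix $(a,b,\ell,w)$. For large $r$, consider the i.i.d.\ power market with
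\[
m=\lceil r+a+b+|\ell|\rceil,\qquad n=m+\ell,\qquad\lambda=\frac wm,\qquad p_i=1-\frac am,\qquad s_j=1-\frac bn .
\]
At any price below $1$, expected demand is at least $|p|$. At any price above $0$, expected supply is at least $|s|$. So every equilibrium has volume at least $\min\{|p|,|s|\}\ge r$.

Identity \eqref{eq:absent} holds with $m_1=m$, $n_1=n$ and $B'=S'=0$. Under $p[\lambda\xi]$, the expected number of absent buyers is
\[
\big(a-(m-a)(e^{\lambda\xi}-1)\big)^+\longrightarrow(a-w\xi)^+ ,
\]
and similarly for sellers. The Poisson coupling and bounded convergence give $\Phi_\lambda-M\to\Psi(a,b,\ell,w)+w$. Also $m-O(1)\le M\le\Phi_\lambda\le m$, so $\lambda\Phi_\lambda\to w$. Thus $\Delta_\lambda\to\Psi(a,b,\ell,w)$. By Proposition~\ref{prop:hard}, $\liminf rL(r)\ge\Psi(a,b,\ell,w)$. Taking the supremum over the parameters completes the proof.
\end{proof}

\section{Final Remarks}

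We have determined the worst-case loss of the optimal double auction to first order, both for large fluctuations and in terms of volume alone. Our results are asymptotic, and we have not tried to make the error terms explicit.

The constant $c_*$ is characterized exactly, but we certify its numerical value only within the range of Proposition~\ref{prop:cstar}. A rough evaluation at $\ell=0$, $a=b=0.5$ and $w=0.22$ gives $\Psi\approx0.06$. We expect this to be close to the supremum but have not proved it.

Two further questions remain. Our hard instances use different distributions on the two sides, so the constant $\kappa$ may improve when buyers and sellers share one distribution. It would also be interesting to find the corresponding rates in matching markets, where the gains from trade no longer decompose price by price.

\small
\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

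\begin{proof}[Proof of Lemma~\ref{lm:dual}]
The pairs $(\GFT,\Pi)$ of truthful mechanisms form a convex set, because lotteries preserve truthfulness. Since $\FB>0$, there are a buyer $i$, a seller $j$ and prices $t_1>t_2$ with $\P(v_i\ge t_1)\,\P(c_j\le t_2)>0$. Offering these prices to this pair gives $\Pi>0$. So Slater's condition holds, and Lagrangian duality gives
\[
\sup\{\GFT:\Pi\ge0\}=\min_{\alpha\ge0}\ \sup\,(\GFT+\alpha\Pi),
\]
where both suprema are over truthful mechanisms. For $\alpha=0$, the efficient allocation with threshold payments attains $\FB$. For $\alpha>0$, apply the hypothesis with $\lambda=\alpha/(1+\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:count}]
(i) By symmetry, assume $|p|\le|s|=t$, and write $M=|p|-\E(B-S)^+$. If $|p|\le t/2$, then Chebyshev's inequality and $t\ge18$ give
\[
\E(B-S)^+\le\E[B\one\{B>S\}]=\sum_ip_i\,\P(B_{-i}\ge S)\le|p|\,\P(B\ge S)\le\frac{6|p|}t\le|p|\sqrt{2/t}.
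\]
If $|p|>t/2$, then
\[
\E(B-S)^+\le\E(B-S-\mu)^+\le\tfrac12\sqrt V\le\sqrt{t/2}\le|p|\sqrt{2/t}.
\]

(ii) We use Platonov's local limit theorem, as stated in \citet{Pit97}. There is an absolute constant $C$ such that every sum $Z$ of independent Bernoulli variables with variance $V>0$ satisfies
\[
\sup_{k\in\mathbb Z}\Big|\P(Z=k)-\frac{e^{-(k-\E Z)^2/(2V)}}{\sqrt{2\pi V}}\Big|\le\frac CV .
\]
Suppose $|\mu|\le h^{5/6}$. Then $V=(1+o(1))h$, and we apply the theorem to $Z=B+n-S$ with $k=n$. Replacing $V$ by $h$ changes $e^{-\mu^2/(2V)}$ by $o(1)$, uniformly in $\mu$, because $ze^{-z}$ is bounded on $[0,\infty)$.

Suppose instead that $|\mu|>h^{5/6}$. Then $e^{-\mu^2/(2h)}\to0$, and Chebyshev's inequality gives $\P(B=S)\le h/\mu^2\le h^{-2/3}=o(h^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:surplus}]
By \eqref{eq:layer}, $\FB$ is the integral over $\theta$ of $M$, evaluated at the probabilities $\P(v_i>\theta)$ and $\P(c_j<\theta)$. For $\theta>\theta_0$, expected demand is at most $r$ and expected supply is at least $r$. By Lemma~\ref{lm:count}(i), the integrand is then at least $\frac23\sum_i\P(v_i>\theta)$. For $\theta<\theta_0$, it is likewise at least $\frac23\sum_j\P(c_j<\theta)$. Integrating gives $\FB\ge\frac23\Gamma$.
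\end{proof}

\section{Missing Proofs from Section~\ref{sec:pois}}\label{app:pois}

\begin{proof}[Proof of Proposition~\ref{prop:cstar}]
\emph{Lower bound.} Take $\ell=0$, $a=b=1/4$ and $w=0.15$. We have
\[
f_0(a,b)=a+b-\E\min\{N_a,N_b'\},\qquad \int_0^1\min\{a,-w\ln u\}\dd u=w(1-e^{-a/w}).
\]
Dropping a nonnegative term from $\Psi$ gives
\[
\Psi\ge w(1-2e^{-a/w})-\sum_{k\ge1}\P(N_a\ge k)^2 .
\]
Since $e^{-5/3}<0.19$, the first term exceeds $0.093$. Also $\P(N_a\ge1)<0.222$, and $\sum_{k\ge2}\P(N_a\ge k)=e^{-1/4}-3/4<0.03$. Hence $\Psi>0.093-0.222^2-0.03^2>0.04$.

\emph{Upper bound.} Fix $(a,b,\ell,w)$ and let
\[
H(x,y)=f_\ell(a,b)-f_\ell\big((a-x)^+,(b-y)^+\big).
\]
Then $\Psi=\E H(X,Y)-w$, where now $X=-w\ln U$ and $Y=-w\ln(1-U)$. We have $\partial_af_\ell=\P(N_a+\ell\ge N_b')$ and $\partial_bf_\ell=\P(N_a+\ell\le N_b')$. It follows that, almost everywhere,
\[
H_{xy}=\one\{x<a,\ y<b\}\,\P(N_{a-x}+\ell=N'_{b-y})\ge0,\qquad H_x+H_y\le1+H_{xy}.
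\]

Let $Y'$ be a copy of $Y$ that is independent of $X$. We have $\P(X>x,Y>y)\le\P(X>x,Y'>y)$. So the integral representation used in Lemma~\ref{lm:formula} gives $\E H(X,Y)\le\E H(X,Y')$. Integrating by parts in each variable,
\[
0=H(0,0)=\E\big[(H-wH_x-wH_y+w^2H_{xy})(X,Y')\big].
\]
With $\bar\tau=\E H_{xy}(X,Y')$, we conclude that
\[
\Psi\le w(1+\bar\tau)-w^2\bar\tau-w=w(1-w)\bar\tau .
\]
This is nonpositive for $w\ge1$, so assume $w<1$.

By independence, $\bar\tau\le\max_{k\ge0}\P(X<a,\ N_{a-X}=k)$. For $k\ge1$, this probability is at most $1/e$, the largest mass that a Poisson law can put on a positive integer. For $k=0$, it equals $(e^{-a}-e^{-a/w})/(1-w)$. Its maximum over $a$ is
\[
w^{w/(1-w)}\le e^{-2w/(1+w)}\le\frac{1+w}{1+3w},
\]
where we used $\ln(1/w)\ge2(1-w)/(1+w)$. The last expression exceeds $1/e$, so it bounds $\bar\tau$. Therefore
\[
\Psi\le\frac{w(1-w^2)}{1+3w}\le0.16 .
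\]
The final inequality is equivalent to $w^3-0.52w+0.16\ge0$. On $[0,1]$ this cubic is minimized at $w=\sqrt{0.52/3}<0.42$, where its value exceeds $0.16-\frac23(0.52)(0.42)>0$.
\end{proof}

\end{document}
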